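# A short proof of local well-posedness for a floating cylinder in shallow water

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocchi proved that the axisymmetric shallow water equations, coupled with Newton's law for a heaving cylinder, are locally well-posed in $H^k$ for every integer $k\ge2$. We give a short, self-contained proof. A contraction in the supremum norm produces a Lipschitz solution. One lemma, applied $k$ times, then shows that this solution is as regular as its data. No existence theory for linear hyperbolic systems is used, and no iteration is carried out in a Sobolev space.

## 1. Introduction

### The theorem

Fix positive constants $g,h_0,R,m,\mathfrak b,\mathfrak c,h_{\rm eq}$. The unknowns are $u=(\zeta,q)(t,r)$ for $r\ge R$ and the displacement $\delta(t)$ of the body. With $h=h_0+\zeta$, the equations are

$$\zeta_t+q_r+\frac qr=0,\qquad q_t+\Big(\frac{q^2}{h}\Big)_r+\frac{q^2}{rh}+gh\zeta_r=0,\tag{1}$$

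$$q(t,R)=-\frac R2\,\delta'(t),\tag{2}$$

$$\Big(m+\frac{\mathfrak b}{h_{\rm eq}+\delta}\Big)\delta''=\mathfrak c\big(\zeta(t,R)-\delta\big)+\Big(\frac{\mathfrak b}{h(t,R)^2}+\frac{\mathfrak b}{2(h_{\rm eq}+\delta)^2}\Big)\delta'^2,\tag{3}$$

with $u(0)=u_0$, $\delta(0)=\delta_0$ and $\delta'(0)=\delta_1$. Put

$$H^k_r=H^k((R,\infty),r\,dr),\qquad L^2_r=H^0_r,\qquad X^k=\bigcap_{j=0}^kC^j([0,T];H^{k-j}_r).$$

Thus $u\in X^k$ exactly when all its derivatives of order at most $k$ lie in $X^0$.

Let $u_j=(\zeta_j,q_j)$ be the value of $\partial_t^ju(0)$ computed formally from (1) and $u_0$. For $j\ge2$, let $\delta_j$ be the value of $\delta^{(j)}(0)$ computed formally from (3), with $\zeta_i(R)$ in place of $\partial_t^i\zeta(0,R)$. The compatibility condition of order $j$ is

$$q_j(R)=-\frac R2\,\delta_{j+1}.\tag{$C_j$}$$

**Theorem** (Bocchi [1, Theorem 5.3]). *Let $k\ge2$ be an integer, $u_0\in H^k_r$, $\delta_0>-h_{\rm eq}$ and $\delta_1\in\mathbb R$. Assume that $\inf h>0$ and $\inf(gh-q^2/h^2)>0$ at $t=0$, and that $(C_0),\dots,(C_{k-1})$ hold. Then, for some $T>0$, problem (1)–(3) has a unique solution $(u,\delta)\in X^k\times H^{k+1}(0,T)$.*

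The proof below also gives $u(\cdot,R)\in H^k(0,T)$, $\delta\in H^{k+2}(0,T)$, and a time $T$ independent of $k$.

### Previous proofs

The proof in [1] has four parts:

1. a Kreiss symmetrizer and $H^k$ estimates for the linearized problem, using commutator and Moser inequalities;
2. linear existence in $L^2$ and in $H^k$, for which it refers to Métivier, and which requires approximating the data by smoother compatible data, as in Rauch and Massey [7];
3. an iteration, started from a function with prescribed time derivatives at $t=0$, and bounded in $X^k\times H^{k+1}$ using product estimates that are uniform as $T\to0$;
4. convergence in a low norm, followed by recovery of the full regularity of the limit, for which it refers to Schochet.

The other Sobolev results I know for such problems also combine high-order linear estimates with an iteration. Peralta and Propst [2] treat hyperbolic PDE–ODE systems on an interval for $k\ge3$. Iguchi and Lannes [3] give a general $2\times2$ theory for $k\ge2$. Bocchi, He and Vergara-Hermosilla [4] treat boundary conditions driven by an ODE for $k\ge2$, and theirs is the result applied in the recent paper [5].

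### What is new

The contribution is a proof that dispenses with these four parts, apart from one $L^2$ energy inequality. Its main step is Lemma 3, which gains one time derivative for a solution that is already known to exist. The lemma needs only a Lipschitz principal part, so it applies unchanged at every order. The data are never approximated, and each compatibility condition is used once.

The tools are classical. Section 2 is the method of characteristics, as in Li and Yu [6] and, for a PDE–ODE coupling, in [8]. Lemma 2 is a case of Friedrichs' identity of weak and strong solutions [9], and its weighted energy is the Kreiss symmetrizer of [1, 3] in diagonal form. The smoothing operator is Yosida's resolvent $(1+\varepsilon\partial_t)^{-1}$. Gaining a derivative by such a regularization is an idea found in Hörmander [10]. Everything needed from these sources is proved below.

**Notation.** We write $Q=[0,T]\times[R,\infty)$ and $\gamma z=z(\cdot,R)$. The norm of $L^2_r$ is $\|\cdot\|$, and $L^pL^2=L^p(0,T;L^2_r)$. The spaces $L^2(Q)$ and $H^1(Q)$ are taken with the measure $r\,dr\,dt$. Since $r\ge R>0$, functions in $H^1_r$ are continuous and satisfy $\|f\|_\infty\le C\|f\|_{H^1_r}$.

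## 2. A Lipschitz solution, and uniqueness

### Riemann invariants

Put $v=q/h$, $c=\sqrt{gh}$ and

$$w_\pm=v\pm2\big(c-\sqrt{gh_0}\big),\qquad \lambda_\pm=v\pm c,\qquad f_\pm=\mp cv.$$

The map $u\mapsto w=(w_+,w_-)$ is a diffeomorphism from $\{h>0,\ |v|<c\}$ onto an open set $\mathcal O$, and it sends $0$ to $0$. System (1) becomes

$$\big(\partial_t+\lambda_\pm(w)\partial_r\big)w_\pm=f_\pm(w)/r.\tag{4}$$

On $\mathcal O$ we have

$$\lambda_-<0<\lambda_+,\qquad \frac{\partial q}{\partial w_+}=\frac{c\lambda_+}{2g}>0.\tag{5}$$

The initial value $w_0$ takes its values in a compact subset of $\mathcal O$. It lies in $H^k_r$ by the chain rule, so it is Lipschitz.

Let $y=(\delta,\delta')$ and $y_0=(\delta_0,\delta_1)$. By $(C_0)$, (5) and the implicit function theorem, (2) and (3) are equivalent near $(w_0(R),y_0)$ to

$$\gamma w_+=G(\gamma w_-,y),\qquad y'=Y(\gamma w,y),\tag{6}$$

where $G$ and $Y$ are smooth and $w_{0,+}(R)=G(w_{0,-}(R),y_0)$.

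Fix a small $\eta>0$, and modify $\lambda_\pm,f_\pm,G,Y$ without changing the values they take while

$$\|w(t)-w_0\|_\infty+|y(t)-y_0|<\eta.\tag{7}$$

We can do this so that they become globally defined, bounded and Lipschitz, with $\kappa\le\pm\lambda_\pm\le1/\kappa$ for some $\kappa>0$. As long as (7) holds, $w$ stays in a compact subset of $\mathcal O$, and the modified problem is equivalent to the original one.

### Scalar transport

Let $a,f$ be bounded Lipschitz functions on $Q$ with $\kappa\le|a|\le1/\kappa$. The inflow boundary $\Gamma\subset Q$ is $\{t=0\}$ if $a<0$, and $\{t=0\}\cup\{r=R\}$ if $a>0$. Let $\varphi$ be bounded and Lipschitz on $\Gamma$.

Given $(t,r)\in Q$, let $x(s)$ solve $x'=a(s,x)$ with $x(t)=r$. Let $\sigma\in[0,t]$ be the time at which this characteristic meets $\Gamma$. Define

$$S(a,f,\varphi)(t,r)=\varphi(\sigma,x(\sigma))+\int_\sigma^tf(s,x(s))\,ds.$$

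Write $|\cdot|_t$ for the supremum norm over times at most $t$.

**Lemma 1.** *The function $z=S(a,f,\varphi)$ satisfies*

$$\operatorname{Lip}z\le C_\kappa e^{T\operatorname{Lip}a}\big(\operatorname{Lip}\varphi+\|f\|_\infty+T\operatorname{Lip}f\big).\tag{8}$$

*If $\tilde z=S(\tilde a,\tilde f,\tilde\varphi)$ and $a\tilde a>0$, then*

$$|z-\tilde z|_t\le|\varphi-\tilde\varphi|_t+\int_0^t\big(|f-\tilde f|_s+|a-\tilde a|_s\operatorname{Lip}\tilde z\big)\,ds.\tag{9}$$

*Proof.* Extend $a$ by $a(t,R)$ for $r<R$. Take two points of $Q$ at distance $d$, with characteristics $x_1,x_2$ and entry times $\sigma_1\le\sigma_2$. Gronwall's lemma gives

$$|x_1-x_2|\le D:=(1+1/\kappa)e^{T\operatorname{Lip}a}d\quad\text{on }[0,T].$$

If $\sigma_1<\sigma_2$, then $a>0$ and $x_2(\sigma_2)=R\le x_1(\sigma_1)$, so

$$\kappa(\sigma_2-\sigma_1)\le x_1(\sigma_2)-x_1(\sigma_1)\le x_1(\sigma_2)-x_2(\sigma_2)\le D.$$

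Hence the two entry points, and the endpoints of the two intervals of integration, differ by at most $C_\kappa D$. This gives (8).

For (9), fix an $a$-characteristic $x$. The $\tilde a$-characteristic through one of its points deviates from it by $(\tilde a-a)\tau+o(\tau)$ after time $\tau$, and $\tilde z$ has derivative $\tilde f$ along that curve. Therefore

$$\Big|\frac{d}{ds}\tilde z(s,x(s))-\tilde f\Big|\le|a-\tilde a|\operatorname{Lip}\tilde z\quad\text{for a.e. }s.$$

Integrating from $\sigma$ gives (9). ∎

In particular $z_t+az_r=f$ almost everywhere and $z|_\Gamma=\varphi$. Conversely, any $C^1$ solution of this problem equals $S(a,f,\varphi)$.

### The fixed point

Let $\Lambda\ge1$ and $T\le1/\Lambda$. Let $\mathcal B$ be the set of pairs $(\bar w,\bar y)$ of bounded continuous functions, on $Q$ and $[0,T]$ respectively, with $\operatorname{Lip}\bar w\le\Lambda$. It is complete for the supremum norm. Given $(\bar w,\bar y)\in\mathcal B$, define in this order

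$$\begin{aligned}
y(t)&=y_0+\int_0^tY(\gamma\bar w,\bar y)\,ds,\\
w_-&=S\big(\lambda_-(\bar w),\,f_-(\bar w)/r,\,w_{0,-}\big),\\
w_+&=S\big(\lambda_+(\bar w),\,f_+(\bar w)/r,\,\varphi\big).
\end{aligned}$$

Here $\varphi=w_{0,+}$ on $\{t=0\}$ and $\varphi=G(\gamma w_-,y)$ on $\{r=R\}$. The two pieces agree at the corner, so $\operatorname{Lip}\varphi$ is at most the sum of their Lipschitz constants.

Since $T\Lambda\le1$, the quantities $T\operatorname{Lip}\lambda_\pm(\bar w)$ and $T\operatorname{Lip}(f_\pm(\bar w)/r)$ are bounded independently of $\Lambda$ and $T$. So is $\operatorname{Lip}y$. Applying (8) to $w_-$ and then to $w_+$ gives

$$\operatorname{Lip}w\le C(1+\operatorname{Lip}w_0),$$

with $C\ge1$ independent of $\Lambda$ and $T$. Take $\Lambda$ to be the right-hand side. Then the map sends $\mathcal B$ into itself.

Consider two inputs at $|\cdot|_t$-distance $\bar d(t)$, with outputs $(w,y)$ and $(\tilde w,\tilde y)$ at distance $d(t)$. Estimating $y$, $w_-$ and $w_+$ in turn, the last two by (9), gives

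$$d(t)\le C(1+\operatorname{Lip}\tilde w)\int_0^t\bar d(s)\,ds.\tag{10}$$

For small $T$ the map is therefore a contraction. Its fixed point $(w,y)$ has Lipschitz constants bounded independently of $T$, so (7) holds on $[0,T]$ if $T$ is small. We have obtained a Lipschitz solution of (1)–(3). The time $T$ is now fixed.

### Uniqueness

Estimate (10) holds for all bounded Lipschitz inputs, whether or not they lie in $\mathcal B$. Any solution in $X^k\times H^{k+1}(0,T)$ is $C^1$ and Lipschitz. Let $t_*$ be the largest time up to which it agrees with ours.

If $t_*<T$, both solutions satisfy (7) on a longer interval, so both are fixed points there. Then (10) holds with $\bar d=d$, and Gronwall's lemma gives $d=0$ on that interval. This contradiction shows that $t_*=T$.

## 3. Gaining one derivative

In this section $M=\operatorname{diag}(\mu_+,\mu_-)$ is bounded and Lipschitz on $Q$, and $\nu=(\nu_+,\nu_-)$ is Lipschitz on $[0,T]$. We assume that $\mu_+$, $-\mu_-$ and $\nu_+$ have a positive lower bound. Set

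$$L=M\partial_t+\partial_r.$$

Lipschitz functions multiply $H^{-1}_{\rm loc}$, and the Leibniz rule holds for such products. So $Lz$ is defined for every $z\in L^2(Q)$.

If also $Lz\in L^2(Q)$, then $z_r=Lz+M_tz-(Mz)_t$ lies in $L^2(R,\infty;H^{-1}(0,T))$. Hence $\gamma z=\lim_{r\to R}z(\cdot,r)$ exists as a distribution on $(0,T)$, and this trace commutes with $\partial_t$. Define

$$\mathcal D=\{z\in L^2(Q):\ Lz\in L^2(Q),\ \gamma z\in L^2(0,T)\},$$

normed by the sum of the three $L^2$ norms. It contains $H^1(Q)$.

For $\varepsilon>0$, let

$$Jf(t)=\frac1\varepsilon\int_0^te^{-(t-s)/\varepsilon}f(s)\,ds,$$

so that $(1+\varepsilon\partial_t)Jf=f$ and $Jf(0)=0$. The operator $J$ has norm at most $1$ on every $L^p(0,t)$, also for vector-valued functions, and $J\to1$ strongly on $L^2$ as $\varepsilon\to0$. For absolutely continuous $f$, integration by parts gives

$$(1-J)f=e^{-t/\varepsilon}f(0)+\varepsilon Jf'.\tag{11}$$

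**Lemma 2.** *We have $\mathcal D\subset X^0$, and every $z\in\mathcal D$ satisfies, for $0\le t\le T$,*

$$\|z(t)\|+\|\gamma z\|_{L^2(0,t)}\le C\Big(\|z(0)\|+\|\nu\cdot\gamma z\|_{L^2(0,t)}+\int_0^t\|Lz\|\,ds\Big).\tag{12}$$

*If moreover $z(0)=0$, then*

$$Jz\in H^1(Q),\qquad \gamma Jz=J\gamma z,\qquad LJz=J\big(Lz+M_t(z-Jz)\big).\tag{13}$$

*Proof.* **Step 1.** Let $z\in H^1(Q)$. Integration by parts gives

$$\frac d{dt}\int\mu_\pm z_\pm^2\,r\,dr=R(\gamma z_\pm)^2+\int\Big(2z_\pm(Lz)_\pm+\big(\partial_t\mu_\pm+\tfrac1r\big)z_\pm^2\Big)r\,dr.$$

Since $\nu_+$ is bounded below, a large constant $K$ satisfies $\xi_+^2-K\xi_-^2\le C(\nu\cdot\xi)^2-|\xi|^2$ for all $\xi\in\mathbb R^2$. The energy $E=\int(\mu_+z_+^2-K\mu_-z_-^2)\,r\,dr$ is comparable to $\|z\|^2$, and

$$E'+R|\gamma z|^2\le C\big(|\nu\cdot\gamma z|^2+E+\sqrt E\,\|Lz\|\big).$$

Gronwall's lemma gives (12). The same identity gives $\int_0^T(E+|E'|)\,dt\le C\|z\|_{\mathcal D}^2$, whence

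$$\sup_t\|z(t)\|\le C\|z\|_{\mathcal D}.\tag{14}$$

**Step 2.** Let $z\in\mathcal D$ vanish near $t=0$. In the sense of distributions,

$$(1+\varepsilon\partial_t)LJz=Lz+\varepsilon M_t\,\partial_tJz=Lz+M_t(z-Jz).$$

All terms vanish near $t=0$, so solving this ODE gives the formula for $LJz$ in (13). It follows that $\partial_rJz=LJz-M\partial_tJz\in L^2(Q)$, so $Jz\in H^1(Q)$. Likewise $(1+\varepsilon\partial_t)\gamma Jz=\gamma z$ gives $\gamma Jz=J\gamma z$. Thus (13) holds, and it shows that $Jz\to z$ in $\mathcal D$ as $\varepsilon\to0$.

**Step 3.** Let $z\in\mathcal D$. Choose a smooth $\theta(t)$ equal to $0$ for $t\le T/3$ and to $1$ for $t\ge2T/3$. By Step 2, $\theta z$ is a limit in $\mathcal D$ of functions in $H^1(Q)$. So is $(1-\theta)z$, by reversing time, since Step 2 does not use the signs of $\mu_\pm$. Hence $H^1(Q)$ is dense in $\mathcal D$. By (14), $\mathcal D\subset X^0$ and (12) extends to $\mathcal D$.

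Finally suppose $z(0)=0$, and put $\theta_n(t)=\theta(nt)$. Since $\|z(t)\|\to0$ as $t\to0$,

$$L(\theta_nz)=\theta_nLz+\theta_n'Mz\to Lz\quad\text{in }L^1L^2.$$

For fixed $\varepsilon$, the operator $J$ is bounded from $L^1L^2$ to $L^2(Q)$. So (13) for $\theta_nz$ shows that $J(\theta_nz)\to Jz$ in $H^1(Q)$, and (13) passes to the limit. ∎

The reason for using $J$ is that the commutator in (13) contains only $z-Jz=\varepsilon\partial_tJz$. This is the quantity we now want to estimate, so the estimate closes.

**Lemma 3.** *Let $z\in\mathcal D$, $z_0=z(0)$ and $\psi=\nu\cdot\gamma z$. Assume:*

- **(a)** *$Lz=\Phi(r,V,z)$, where $V\in C^1([0,T];L^2_r)$ is vector-valued, and $\Phi(r,V,\xi)$ is a $C^1$ function with*
$$\Phi(r,0,0)=0,\qquad|\Phi_\xi|\le C,\qquad|\Phi_V|\le C(1+|\xi|);$$
- **(b)** *$z_0\in H^1_r$;*
- **(c)** *$\psi\in H^1(0,T)$ and $\psi(0)=\nu(0)\cdot z_0(R)$.*

*Then $z_t\in\mathcal D$.*

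*Proof.* All constants below are independent of $\varepsilon$. Put $F=Lz$, which lies in $L^\infty L^2$ because $|F|\le C(|V|+|z|)$. Regard $z_0$ as a time-independent element of $H^1(Q)$, and set

$$z_\varepsilon=z_0+J(z-z_0),\qquad p=\partial_tz_\varepsilon=\frac{z-z_\varepsilon}{\varepsilon}.$$

By (13), $z_\varepsilon\in H^1(Q)$, so $p\in\mathcal D$. Also $p(0)=0$ and

$$Lz_\varepsilon=e^{-t/\varepsilon}\partial_rz_0+J(F+\varepsilon M_tp).\tag{15}$$

We bound $p$ by means of (12).

*The interior term.* The functions $z_\varepsilon$ and $\varepsilon p$ are bounded in $L^\infty L^2$. By (15), so is $Lz_\varepsilon$. Since $\partial_rz_\varepsilon=Lz_\varepsilon-Mp$, we get

$$\|z_\varepsilon(t)\|_\infty\le C(1+\|p(t)\|)\quad\text{for a.e. }t.$$

Hence, by (a), the function $F_\varepsilon=\Phi(r,V,z_\varepsilon)$ satisfies

$$|F-F_\varepsilon|\le C\varepsilon|p|,\qquad\|\partial_tF_\varepsilon\|\le C(1+\|p\|).$$

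Its initial value $F_0=\Phi(r,V(0),z_0)\in L^2_r$ does not depend on $\varepsilon$. Insert (15) into $Lp=(F-Lz_\varepsilon)/\varepsilon$ and apply (11) to $F_\varepsilon$:

$$Lp=(1-J)\frac{F-F_\varepsilon}{\varepsilon}+J\big(\partial_tF_\varepsilon-M_tp\big)+\frac{e^{-t/\varepsilon}}{\varepsilon}\,(F_0-\partial_rz_0).$$

Therefore

$$\int_0^t\|Lp\|\,ds\le C+C\int_0^t\|p\|\,ds.$$

*The boundary term.* The trace $\gamma z_\varepsilon=z_0(R)+J(\gamma z-z_0(R))$ is bounded in $L^2(0,T)$ and has derivative $\gamma p$. Consider

$$\rho=\psi-\nu\cdot\gamma z_\varepsilon=\varepsilon\,\nu\cdot\gamma p.$$

By (c), $\rho\in H^1(0,T)$ and $\rho(0)=0$. Moreover $\rho+\varepsilon\rho'=\varepsilon(\psi'-\nu'\cdot\gamma z_\varepsilon)$. Thus

$$\nu\cdot\gamma p=J(\psi'-\nu'\cdot\gamma z_\varepsilon),$$

which is bounded in $L^2(0,T)$.

*Conclusion.* By (12) and Gronwall's lemma, $p$ is bounded in $L^\infty L^2$ and $\gamma p$ is bounded in $L^2(0,T)$. Since $z_\varepsilon\to z$ and $\gamma z_\varepsilon\to\gamma z$ in $L^2$, weak compactness gives $z_t\in L^\infty L^2$ and $(\gamma z)'\in L^2(0,T)$.

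Then $z_r=F-Mz_t\in L^\infty L^2$, so $z$ is bounded, and (a) gives $F_t\in L^\infty L^2$. Hence $Lz_t=F_t-M_tz_t\in L^2(Q)$ and $\gamma z_t=(\gamma z)'\in L^2(0,T)$. ∎

## 4. Regularity of the solution

Let $(w,y)$ be the Lipschitz solution of Section 2. By (5), Section 3 applies with

$$M=\operatorname{diag}\big(1/\lambda_+(w),\,1/\lambda_-(w)\big),\qquad\nu=(\nabla_wq)(\gamma w).$$

Equation (4) reads

$$Lw=Mf(w)/r.\tag{16}$$

We prove by induction on $j=0,\dots,k$ that

$$w\in X^j\quad\text{and}\quad\partial_t^jw\in\mathcal D.\tag{$H_j$}$$

### The case $j=0$

Since $f(0)=0$, we have $|Lw|\le C|w|$. For $0<\varepsilon\le1$, the function $z=e^{-\varepsilon r}w$ lies in $H^1(Q)$. Uniformly in $\varepsilon$, it satisfies $|Lz|\le C|z|$, $|\gamma z|\le C$ and $\|z(0)\|\le\|w_0\|$. By (12) and Gronwall's lemma it is bounded in $L^\infty L^2$. Letting $\varepsilon\to0$ shows that $w$, and hence $Lw$, lies in $L^2(Q)$. So $w\in\mathcal D\subset X^0$.

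### Consequences of $(H_j)$

Call a *monomial* any product

$$r^{-n}a(w)\,\partial^{\beta_1}w_\pm\cdots\partial^{\beta_\ell}w_\pm,\qquad n\ge0,\quad\ell\ge1,\quad|\beta_i|\le j,\quad\sum_i|\beta_i|\le j+1,$$

where $a$ is smooth on $\mathcal O$ and the signs are arbitrary.

By Sobolev's embedding, the derivatives of $w$ of order less than $j$ are bounded and continuous on $Q$. Those of order at most $1$ are bounded by Section 2. So a factor can be unbounded only if it has order $j$ and $j\ge2$. In that case $2j>j+1$, so a monomial has at most one factor of order $j$. All the factors $\partial^{\beta_i}w_\pm$ lie in $X^0$, and dominated convergence shows that **every monomial lies in $X^0$**.

The chain rule now gives $u\in X^j$. Differentiating (16) gives

$$L\partial^\alpha w=\text{a sum of monomials},\qquad|\alpha|=j.\tag{17}$$

Finally, $(\gamma w)^{(j)}=\gamma\partial_t^jw\in L^2(0,T)$. So $\gamma w\in H^j(0,T)$, and the ODE in (6) gives $y\in H^{j+1}(0,T)$. In summary,

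$$u\in X^j,\qquad\gamma u\in H^j(0,T),\qquad\delta\in H^{j+2}(0,T).\tag{18}$$

### The inductive step

Assume $(H_j)$ with $j\le k-1$. We check the hypotheses of Lemma 3 for

$$z=\partial_t^jw,\qquad V=(w,\partial_tw,\dots,\partial_t^{j-1}w),$$

where $V$ is absent if $j=0$. The function $V$ is bounded and continuous on $Q$, and it lies in $C^1([0,T];L^2_r)$.

**(a)** For $\partial^\alpha=\partial_t^j$, only time derivatives occur in (17). So $Lz=\Phi(r,V,z)$, where $\Phi$ is smooth, is polynomial in $1/r$, and satisfies $\Phi(r,0,0)=0$. If $j\ge2$, then $\Phi$ is affine in $z$. If $j\le1$, then $z$ is bounded. Cut $\Phi$ off outside the range of $V$, and also outside the range of $z$ if $j\le1$. It then satisfies the bounds in (a).

**(b)** Using (4) to eliminate time derivatives expresses $z$ as a sum of monomials containing only $r$-derivatives. At $t=0$ these derivatives lie in $H^1_r$, because $w_0\in H^{j+1}_r$. Hence $z(0)\in H^1_r$. The same elimination, performed with (1) on $u\in X^j$, shows that $\partial_t^iu(0)=u_i$ for $i\le j$.

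**(c)** For $j=0$ this holds because $w$ is Lipschitz on $Q$. For $j\ge1$, the chain rule gives

$$\partial_t^jq=\nabla_wq(w)\cdot\partial_t^jw+P(V)$$

with $P$ smooth. This identity holds on $\{r=R\}$ because $\gamma w\in H^j(0,T)$, and on $\{t=0\}$ because $w\in X^j$. Together with (2), these two instances give

$$\psi=-\frac R2\delta^{(j+1)}-P(\gamma V)\in H^1(0,T),\qquad \nu(0)\cdot z(0)(R)=q_j(R)-P(V(0,R)).$$

For $i<j$, the function $\partial_t^i\zeta$ is continuous on $Q$ and equals $\zeta_i(R)$ at the corner. So differentiating (3) $j-1$ times gives $\delta^{(j+1)}(0)=\delta_{j+1}$. Hence, by $(C_j)$,

$$\nu(0)\cdot z(0)(R)-\psi(0)=q_j(R)+\frac R2\delta_{j+1}=0.$$

Lemma 3 now gives $\partial_t^{j+1}w\in\mathcal D\subset X^0$. By (17),

$$\partial_r\partial^\alpha w+M\partial_t\partial^\alpha w\in X^0\qquad\text{for all }|\alpha|=j.$$

Induction on the number of $r$-derivatives shows that every derivative of $w$ of order $j+1$ lies in $X^0$. This proves $(H_{j+1})$.

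Thus $(H_k)$ holds, and (18) with $j=k$ gives $u\in X^k$ and $\delta\in H^{k+2}(0,T)\subset H^{k+1}(0,T)$. Uniqueness was proved in Section 2, where $T$ was chosen without reference to $k$. The theorem is proved. ∎

**Remarks.**

1. Sections 3 and 4 do not require $T$ to be small. So $H^k$ regularity persists as long as the solution stays Lipschitz, $w$ stays in a compact subset of $\mathcal O$, and the body stays off the bottom.
2. From (3) we used only that $\delta''$ is a smooth function of $(\delta,\delta',\gamma u)$. The proof therefore also covers the body with non-flat bottom of [1, Appendix A].
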